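# Massive MIMO with Multi-cell MMSE Processing: Large-scale SINR Approximations from a One-dimensional Density

Claude

*Autonomous unpublished manuscript*

**Abstract**—In this paper, an elementary proof is given of the theorem of Li, Björnson, Larsson, Zhou and Wang that the uplink SINR of the multi-cell MMSE detector has an explicit deterministic equivalent. The SINR is a fixed function of one Gaussian quadratic form. Comparing the density of this form at two points $z$ and $\theta z$, by the inequality of arithmetic and geometric means, yields both the fixed-point equation and exponential concentration around its solution. No deterministic-equivalent theorem, trace lemma or rank-one perturbation bound is used. Power control, imperfect channel estimation and arbitrary pilot allocation are all retained. The companion downlink approximation is derived from the same concentration bound.

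**Index Terms**—Massive MIMO, multi-cell MMSE, deterministic equivalents, Gaussian quadratic forms.

## I. Introduction

In massive multiple-input multiple-output (MIMO) networks, every base station (BS) serves many users with a large antenna array, and the reuse of pilots couples the cells [2]. The resulting signal-to-interference-plus-noise ratios (SINRs) are functions of large random matrices. Approximations that depend only on the large-scale parameters are therefore valuable for performance evaluation and power control.

A multi-cell minimum mean square error (M-MMSE) detector was studied in [3] for equal powers and full pilot reuse. Li *et al.* [1] allow arbitrary powers and pilot allocations. Their main result [1, Theorem 3] is a deterministic equivalent of the uplink SINR, and [1, Theorem 4] is its downlink counterpart. As in [4], the proof treats the signal, channel uncertainty, interference and noise terms separately. It relies on two random matrix theorems from [5], the trace lemma and a rank-one perturbation lemma.

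The closest later work is that of Sanguinetti, Björnson and Kammoun [6]. They observe that the term-by-term analysis can be avoided by writing the optimal SINR through quadratic forms in the inverse of a matrix from which the user's pilot has been removed. Their result covers correlated fading, but it assumes equal powers and full pilot reuse, and it still invokes the trace lemma and a deterministic-equivalent theorem. For uncorrelated fading, the limit of such a quadratic form is given by the equation of Tse and Hanly [7], whose proof rests on [8]. Short proofs of results like [8] exist; the one in [9], for identically distributed columns, combines martingale concentration, concentration of quadratic forms, rank-one perturbation and a uniqueness argument.

A separate line of work concerns the distribution of the quadratic form in finite dimensions. Exact laws were obtained by Khatri [10] and by Gao, Smith and Clark [11]. In [12], the density is approximated by a large-deviations method and is seen to peak at the large-system SINR, but deterministic equivalents are an input to that calculation.

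In this paper, the deterministic equivalent is deduced from the density. The reduction to a quadratic form is the idea of [6], the fixed-point equation is that of [7], and the density formula, which we prove directly, is a weak form of the law in [10], [11]. Our contributions are the two-point comparison (16), which replaces all of the random matrix theory, and the identity (19), which shows that the expression in [1] and the true SINR are values of the same scalar function.

Section II recalls the model, Section III states the results, and Section IV concludes. The proofs are in the appendices, of which A–C form the complete proof of the main theorem.

*Notations:* Vectors and matrices are bold, $(\cdot)^H$ is the conjugate transpose, and $\|\cdot\|$ is the Euclidean norm. For a random scalar or vector, $\|X\|_p=(\mathbb E\|X\|^p)^{1/p}$. We write $a\asymp b$ if $a/b$ stays between two positive constants.

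## II. System Model and Transceiver Design

We use the model of [1]. There are $L$ cells, each with $K$ single-antenna users and a BS with $M$ antennas. The network has $B=\beta K$ orthogonal pilots, and the noise variance is $\sigma^2>0$. Users carry a single index: $u=(j,k)$ is served by BS $j$, and $v=(l,m)$ is served by BS $l$.

User $v$ has pilot index $i_v$, pilot power $p_v$, uplink power $\tau_v$ and downlink power $\varrho_v$. The set of users on the pilot of $u$ is $\mathcal P_u=\{v:i_v=i_u\}$. The channels $\mathbf h_{jv}\sim\mathcal{CN}(\mathbf 0,d_{jv}\mathbf I_M)$ from user $v$ to BS $j$ are independent. When only one BS is involved, its index is dropped.

### A. Uplink Channel Estimation

Define

$$
\omega_{jb}=\Big(\sum_{v:\,i_v=b}p_vd_{jv}+\frac{\sigma^2}{B}\Big)^{-1},\qquad a_{jv}=p_vd_{jv}^2\,\omega_{ji_v},\qquad c_{jv}=d_{jv}-a_{jv}.
$$

By correlating with pilot $b$ and normalizing, the BS obtains a vector $\mathbf x_b\sim\mathcal{CN}(\mathbf 0,\mathbf I_M)$. These $B$ vectors are independent because the pilots are orthogonal. The MMSE estimate and its error are

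$$
\hat{\mathbf h}_v=\sqrt{a_v}\,\mathbf x_{i_v},\qquad \mathbf h_v-\hat{\mathbf h}_v\sim\mathcal{CN}(\mathbf 0,c_v\mathbf I_M), \tag{1}
$$

and the error is independent of $\mathbf x_1,\dots,\mathbf x_B$.

### B. Uplink Multi-cell MMSE Detector

At each BS, let

$$
\lambda_b=\sum_{v:\,i_v=b}\tau_vp_vd_v^2,\qquad r_b=\lambda_b\omega_b=\sum_{v:\,i_v=b}\tau_va_v,\qquad \varphi=\sum_v\tau_vc_v,\qquad s=\sigma^2+\varphi,
$$

and

$$
\mathbf A=s\mathbf I_M+\sum_v\tau_v\hat{\mathbf h}_v\hat{\mathbf h}_v^H=s\mathbf I_M+\sum_{b=1}^Br_b\mathbf x_b\mathbf x_b^H .
$$

The M-MMSE detector of user $u$ is $\mathbf g_u=\mathbf A^{-1}\hat{\mathbf h}_u$, formed at its own BS. We take $a_u>0$ there, so that the detector is nonzero. Its SINR is

$$
\eta_u^{\rm ul}=\frac{\tau_u|\mathbf g_u^H\hat{\mathbf h}_u|^2}{\mathbf g_u^H\big(\mathbf A-\tau_u\hat{\mathbf h}_u\hat{\mathbf h}_u^H\big)\mathbf g_u}. \tag{2}
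$$

### C. Downlink Multi-cell MMSE Precoder

The precoder of user $v$ is $\mathbf w_v=\mathbf g_v/\sqrt{\mathbb E\|\mathbf g_v\|^2}$, and the downlink SINR is

$$
\eta_u^{\rm dl}=\frac{\varrho_u|\mathbb E\{\mathbf h_{ju}^H\mathbf w_u\}|^2}{\sum_v\varrho_v\mathbb E|\mathbf h_{lu}^H\mathbf w_v|^2-\varrho_u|\mathbb E\{\mathbf h_{ju}^H\mathbf w_u\}|^2+\sigma^2}. \tag{3}
$$

## III. Asymptotic Analysis

Throughout, $M\to\infty$ with $K\asymp M$, while $\beta$ and $\sigma^2$ are fixed. All other parameters may vary with $M$. The analysis in [1] works under three conditions that are not repeated in the statement of its theorem:

- **(A1)** $\max_br_b=O(1)$. This is the bounded-norm hypothesis of [1, Theorems 1 and 2].
- **(A2)** $\varphi\asymp M$. This is invoked in the proof of [1, Lemma 5].
- **(A3)** $\sum_{v\in\mathcal P_u}\tau_vc_v=o(M)$. This is implicit in [1, Appendix B], where the estimation errors on the user's own pilot are discarded.

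Their role is discussed in Subsection III-C.

### A. A Useful Lemma

Define

$$
\mathbf A_i=\mathbf A-r_i\mathbf x_i\mathbf x_i^H,\qquad q_i=\mathbf x_i^H\mathbf A_i^{-1}\mathbf x_i,\qquad \nu(z)=sz+\sum_{b=1}^B\frac{r_bz}{1+r_bz}.
$$

The function $\nu$ increases strictly from $0$ to $\infty$, so we can define $t>0$ and $n>0$ by

$$
\nu(t)=M,\qquad n=\nu'(t)=s+\sum_{b=1}^B\frac{r_b}{(1+r_bt)^2}. \tag{4}
$$

**Lemma 1.** For all $M,B\ge1$, $s>0$, $r_1,\dots,r_B\ge0$, every $i$ and every $\theta>1$,

$$
\Pr\big\{q_i\notin(\theta^{-2}t,\ \theta^2t)\big\}\le 2\,\theta^{\,1-(1-1/\theta)\,tn}. \tag{5}
$$

*Proof:* Given in Appendix A. ∎

By (4), both $M/t$ and $n$ lie between $s$ and $s+\sum_br_b$. Hence (A1) and (A2) imply

$$
t\asymp1,\qquad n\asymp M, \tag{6}
$$

and the bound (5) is then exponentially small in $M$.

### B. Large-scale Approximations of the SINRs

We first reproduce the quantities in which the results of [1] are stated. Let $\tilde{\boldsymbol\Phi}_b=\omega_b\mathbf I_M$, $\mathbf R_b=\lambda_b\tilde{\boldsymbol\Phi}_b$ and

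$$
\mathbf T=\Big(\frac1M\sum_b\frac{\mathbf R_b}{1+\zeta_b}+\frac sM\mathbf I_M\Big)^{-1},\qquad
\mathbf T'[\boldsymbol\Theta]=\mathbf T\boldsymbol\Theta\mathbf T+\mathbf T\Big(\frac1M\sum_b\frac{\zeta_b'\mathbf R_b}{(1+\zeta_b)^2}\Big)\mathbf T .
$$

Here the $\zeta_b$ are the limits of the iteration $\zeta_b\leftarrow\frac1M\operatorname{tr}(\mathbf R_b\mathbf T)$ started at $\zeta_b=M/s$, and

$$
\boldsymbol\zeta'=(\mathbf I_B-\mathbf J)^{-1}\Big[\tfrac1M\operatorname{tr}(\mathbf R_b\mathbf T\boldsymbol\Theta\mathbf T)\Big]_{b=1}^B,\qquad
[\mathbf J]_{bb'}=\frac{\operatorname{tr}(\mathbf R_b\mathbf T\mathbf R_{b'}\mathbf T)}{M^2(1+\zeta_{b'})^2}.
$$

With all matrices and gains taken at the BS serving $u$, set

$$
\begin{aligned}
\delta_u&=\tfrac1M\operatorname{tr}(\tilde{\boldsymbol\Phi}_{i_u}\mathbf T), &
\vartheta_u''&=\tfrac1M\operatorname{tr}\big(\tilde{\boldsymbol\Phi}_{i_u}\mathbf T'[\mathbf I_M]\big),\\
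\vartheta_{uv}&=\tfrac1M\operatorname{tr}(\tilde{\boldsymbol\Phi}_{i_v}\mathbf T), &
\vartheta_{uv}'&=\tfrac1M\operatorname{tr}\big(\tilde{\boldsymbol\Phi}_{i_v}\mathbf T'[\tilde{\boldsymbol\Phi}_{i_u}]\big),
\end{aligned}
$$

$$
\mu_{uv}=\tfrac1M\operatorname{tr}\mathbf T'[\tilde{\boldsymbol\Phi}_{i_u}]-p_vd_v\lambda_{i_v}\vartheta_{uv}'\vartheta_{uv}\frac{2+\lambda_{i_v}\vartheta_{uv}}{(1+\lambda_{i_v}\vartheta_{uv})^2}.
$$

These definitions can be evaluated in closed form. Let

$$
e_v=c_v+\frac{a_v}{(1+r_{i_v}t)^2},\qquad\text{so that, by (4),}\qquad n=\sigma^2+\sum_v\tau_ve_v. \tag{7}
$$

**Lemma 2.** For every $M$,

$$
\delta_u=\omega_{i_u}t,\qquad \vartheta_u''=\frac{M\delta_u}{n},\qquad d_v\mu_{uv}=\vartheta_u''e_v. \tag{8}
$$

*Proof:* Given in Appendix B. ∎

**Theorem 1** (Theorem 3 in [1]). Let (A1)–(A3) hold at BS $j$. Then $\eta_u^{\rm ul}-\bar\eta_u^{\rm ul}\to0$ almost surely, where

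$$
\bar\eta_u^{\rm ul}=\frac{\tau_up_ud_{ju}^2\delta_u^2}{\delta_u^2\sum\limits_{v\in\mathcal P_u\setminus\{u\}}\tau_vp_vd_{jv}^2+\sum\limits_{v\notin\mathcal P_u}\tau_vd_{jv}\dfrac{\mu_{uv}}M+\dfrac{\sigma^2}M\vartheta_u''}. \tag{9}
$$

*Proof:* Given in Appendix C. ∎

The downlink powers are not restricted by (A1)–(A3), and [1] leaves their scaling implicit. We require that the streams on the user's pilot carry a share $O(1/M)$ of the attenuated power:

- **(A4)** $\sum_{v\in\mathcal P_u}\varrho_vd_{lu}=O(W_u/M)$, where $W_u=\sigma^2+\sum_{v\notin\mathcal P_u}\varrho_vd_{lu}$.

**Theorem 2** (Theorem 4 in [1]). Let (A1) and (A2) hold uniformly over the BSs, and let (A4) hold. Then $\eta_u^{\rm dl}-\bar\eta_u^{\rm dl}\to0$, where

$$
\bar\eta_u^{\rm dl}=\frac{\varrho_up_ud_{ju}^2\,\delta_u^2/\vartheta_u''}{p_u\sum\limits_{v\in\mathcal P_u\setminus\{u\}}\varrho_vd_{lu}^2\dfrac{\delta_v^2}{\vartheta_v''}+\sum\limits_{v\notin\mathcal P_u}\varrho_vd_{lu}\dfrac{\mu_{vu}}{M\vartheta_v''}+\dfrac{\sigma^2}M}. \tag{10}
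$$

*Proof:* Given in Appendix D. ∎

### C. The Role of the Conditions

Call the network *regular* if $L$ is fixed, the users within each cell have distinct pilots, and all powers and gains lie in a fixed compact subset of $(0,\infty)$. Then (A1), (A3), (A4) and $\varphi=O(M)$ hold automatically. The lower bound in (A2) holds when a nonvanishing fraction of the users share their pilots.

Neither this lower bound nor (A4) can simply be omitted; Appendix E gives a counterexample for each. However, since Lemma 1 needs no scaling conditions, the uplink approximation remains accurate in the relative sense without (A2).

**Theorem 3.** In every regular network, $\eta_u^{\rm ul}/\bar\eta_u^{\rm ul}\to1$ almost surely.

*Proof:* Given in Appendix E. ∎

## IV. Conclusions

In this paper, the uplink deterministic equivalent of [1] has been obtained from one inequality for a scalar density, exact algebra and the Borel–Cantelli lemma. The same inequality provides a tail bound for every finite system, leads to the downlink approximation, and covers networks without pilot contamination. The argument uses the unitary invariance of the channels in [1], so it does not extend as it stands to the correlated model of [6].

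## Appendix A: Proof of Lemma 1

Sums and products over $b$ omit $b=i$ in this appendix, unless their limits are shown.

### A. The density

We have $q_i=\|\boldsymbol\xi\|^2$ with $\boldsymbol\xi=\mathbf A_i^{-1/2}\mathbf x_i$. Given $\mathbf A_i$, this vector is $\mathcal{CN}(\mathbf 0,\mathbf A_i^{-1})$, so its unconditional density is $\pi^{-M}\mathbb E\{\det(\mathbf A_i)e^{-\boldsymbol\xi^H\mathbf A_i\boldsymbol\xi}\}$. The law of $\mathbf A_i$ is invariant under unitary conjugation, so the argument $\boldsymbol\xi$ can be rotated onto the first axis. In polar coordinates, $q_i$ therefore has the density

$$
f(z)=\frac{z^{M-1}}{(M-1)!}\,\mathbb E\big\{\det(\mathbf A_i)\,e^{-z[\mathbf A_i]_{11}}\big\},\qquad [\mathbf A_i]_{11}=s+\sum_br_b|x_{b1}|^2, \tag{11}
$$

where $x_{b1}$ is the first entry of $\mathbf x_b$.

Write $\mathbf A_i=\mathbf G\mathbf G^H$ with $\mathbf G=[\sqrt s\,\mathbf I_M,\ (\sqrt{r_b}\,\mathbf x_b)_{b\ne i}]$. Apply the Cauchy–Binet formula and expand each minor along its first row. This shows that $\det\mathbf A_i$ is a sum of terms $|m_0+\sum_bm_bx_{b1}|^2$ whose coefficients depend only on the other rows of $\mathbf G$.

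The cross terms contribute nothing to (11), because the phases of the $x_{b1}$ are independent and uniform. Since $|x_{b1}|^2$ is exponential with mean one,

$$
\mathbb E\,e^{-zr_b|x_{b1}|^2}=\frac1{1+r_bz},\qquad \mathbb E\big\{|x_{b1}|^2e^{-zr_b|x_{b1}|^2}\big\}=\frac1{(1+r_bz)^2}. \tag{12}
$$

Hence there are constants $k_0,k_b\ge0$, whose values are not needed, such that

$$
f(z)=z^{M-1}\frac{D(z)}{F(z)},\qquad D(z)=k_0+\sum_b\frac{k_b}{1+r_bz},\qquad F(z)=e^{sz}\prod_b(1+r_bz). \tag{13}
$$

### B. Comparison at two points

For any $\theta>0$, termwise comparison gives

$$
D(\theta z)\le\max(1,1/\theta)\,D(z). \tag{14}
$$

The weighted inequality of arithmetic and geometric means gives $\frac{1+\theta y}{1+y}\ge\theta^{y/(1+y)}$ for $y\ge0$. Together with $e^{\theta-1}\ge\theta$, this yields

$$
F(\theta z)\ge\theta^{\nu_i(z)}F(z),\qquad \nu_i(z)=sz+\sum_b\frac{r_bz}{1+r_bz}. \tag{15}
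$$

Since $\nu-1\le\nu_i\le\nu$, we obtain from (13)–(15) that

$$
\theta f(\theta z)\le\max(\theta,1/\theta)\;\theta^{\,M-\nu(z)}f(z)\qquad\text{for all }\theta,z>0. \tag{16}
$$

Now let $\theta>1$. Integrate (16) over $z\ge\theta t$, and integrate (16) with $1/\theta$ in place of $\theta$ over $z\le t/\theta$. As $\nu$ is increasing and $\int f=1$,

$$
\Pr\{q_i\ge\theta^2t\}\le\theta^{\,1-(\nu(\theta t)-M)},\qquad \Pr\{q_i\le\theta^{-2}t\}\le\theta^{\,1-(M-\nu(t/\theta))}.
$$

Finally,

$$
\nu(z)-M=(z-t)\Big(s+\sum_{b=1}^B\frac{r_b}{(1+r_bz)(1+r_bt)}\Big).
$$

The bracket is at least $n/\theta$ at $z=\theta t$, and at least $n$ at $z=t/\theta$. In both cases $|\nu(z)-M|\ge(1-1/\theta)tn$, which proves (5). ∎

## Appendix B: Proof of Lemma 2

Since $\mathbf R_b=r_b\mathbf I_M$, the iterates have the form $\zeta_b=r_bz$ after the first step. Each further step replaces $z$ by $M/\big(s+\sum_b\frac{r_b}{1+r_bz}\big)$. This map is continuous, nondecreasing and bounded on $[0,\infty)$, and its only fixed point is $t$. The iterates therefore converge monotonically, so $\zeta_b=r_bt$ and $\mathbf T=t\mathbf I_M$.

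All columns of $\mathbf J$ are multiples of $\mathbf r=[r_1,\dots,r_B]^T$, and $\mathbf J\mathbf r=\chi\mathbf r$, where by (4)

$$
\chi=\frac1M\sum_b\Big(\frac{r_bt}{1+r_bt}\Big)^2=1-\frac{tn}M<1 .
$$

Thus $\mathbf I_B-\mathbf J$ is invertible. For $\boldsymbol\Theta=\mathbf I_M$ we get $\boldsymbol\zeta'=t^2\mathbf r/(1-\chi)$ and $\mathbf T'[\mathbf I_M]=\frac{t^2}{1-\chi}\mathbf I_M=\frac{Mt}n\mathbf I_M$. This gives the first two identities in (8).

For the third, put $b=i_v$, so that $\lambda_b\vartheta_{uv}=r_bt$. Since $\mathbf T'$ is linear in $\boldsymbol\Theta$, we have $\frac1M\operatorname{tr}\mathbf T'[\tilde{\boldsymbol\Phi}_{i_u}]=\vartheta_u''$ and $\vartheta_{uv}'=\omega_b\vartheta_u''$. Therefore

$$
d_v\mu_{uv}=\vartheta_u''\Big(d_v-a_v\frac{r_bt(2+r_bt)}{(1+r_bt)^2}\Big)=\vartheta_u''e_v.\qquad\blacksquare
$$

## Appendix C: Proof of Theorem 1

Let $i=i_u$, $\kappa=\tau_ua_u\le r_i$ and

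$$
\psi(z)=\frac{\kappa z}{1+(r_i-\kappa)z}.
$$

From $\mathbf A\mathbf A_i^{-1}\mathbf x_i=(1+r_iq_i)\mathbf x_i$ we get

$$
\mathbf A^{-1}\mathbf x_i=\frac{\mathbf A_i^{-1}\mathbf x_i}{1+r_iq_i}. \tag{17}
$$

So $\mathbf g_u$ is a multiple of $\mathbf A_i^{-1}\mathbf x_i$. The matrix in the denominator of (2) is $\mathbf A_i+(r_i-\kappa)\mathbf x_i\mathbf x_i^H$, and hence

$$
\eta_u^{\rm ul}=\frac{\kappa q_i^2}{q_i+(r_i-\kappa)q_i^2}=\psi(q_i). \tag{18}
$$

Put $\epsilon=\frac1n\sum_{v\in\mathcal P_u}\tau_ve_v$, which is less than one by (7). By (7) and (8), the last two terms in the denominator of (9) add up to $\delta_u(1-\epsilon)$. Cancelling $\delta_u=\omega_it$ gives

$$
\bar\eta_u^{\rm ul}=\frac{\kappa t}{(r_i-\kappa)t+1-\epsilon}=\psi\Big(\frac t{1-\epsilon}\Big). \tag{19}
$$

Since $0\le\psi'\le\kappa$ on $[0,\infty)$,

$$
|\eta_u^{\rm ul}-\bar\eta_u^{\rm ul}|\le\kappa t\,\Big|\frac{q_i}t-\frac1{1-\epsilon}\Big| .
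$$

Here $\kappa t=O(1)$ by (A1) and (6). Also $\epsilon\le\big(r_i+\sum_{v\in\mathcal P_u}\tau_vc_v\big)/s\to0$ by (A1)–(A3). By (6), the bound (5) is summable over $M$ for each fixed $\theta>1$. The Borel–Cantelli lemma, applied along a sequence $\theta\downarrow1$, gives $q_i/t\to1$ almost surely. ∎

## Appendix D: Proof of Theorem 2

Fix a BS, and put $\mathbf y_b=\mathbf A^{-1}\mathbf x_b$ and $\gamma_b=\mathbb E\|\mathbf y_b\|^2$. The precoder of this BS on pilot $b$ is $\mathbf y_b/\sqrt{\gamma_b}$. All estimates below are uniform over pilots and BSs.

The matrices $\mathbf A^{-1}$ and $\mathbf A_i^{-1}$ have spectral norm at most $1/s=O(1/M)$, and $\|\mathbf x_b\|_p=O(\sqrt M)$ for each fixed $p$. In particular, $\gamma_b=O(1/M)$ and $\|q_i\|_8=O(1)$. Since $q_i-t\to0$ in probability by Lemma 1 and (6), it follows that $\|q_i-t\|_4\to0$.

### A. Same pilot

By (17), $\mathbf x_b^H\mathbf y_b=q_b/(1+r_bq_b)$. Therefore

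$$
\Big\|\mathbf x_b^H\mathbf y_b-\frac t{1+r_bt}\Big\|_2\le\|q_b-t\|_2\to0. \tag{20}
$$

### B. Different pilots

For $i\ne b$ we use the standard leave-one-out step, as in [4], [8]. The vector $\mathbf y=\mathbf A_i^{-1}\mathbf x_b$ is independent of $\mathbf x_i$. Thus $\|\mathbf x_i^H\mathbf y\|_2=\|\mathbf y\|_2$ and $\|\mathbf x_i^H\mathbf y\|_4=2^{1/4}\|\mathbf y\|_4=O(M^{-1/2})$. By (17) and the definition of $\mathbf A_i$,

$$
\mathbf x_i^H\mathbf y_b=\frac{\mathbf x_i^H\mathbf y}{1+r_iq_i},\qquad \mathbf y-\mathbf y_b=r_i(\mathbf x_i^H\mathbf y_b)\,\mathbf A_i^{-1}\mathbf x_i .
$$

The Cauchy–Schwarz inequality now gives $\|\mathbf y-\mathbf y_b\|_2=O(1/M)$ and

$$
\big\|(1+r_it)\,\mathbf x_i^H\mathbf y_b-\mathbf x_i^H\mathbf y\big\|_2\le r_i\|q_i-t\|_4\,\|\mathbf x_i^H\mathbf y\|_4=o(M^{-1/2}).
$$

Hence $(1+r_it)\|\mathbf x_i^H\mathbf y_b\|_2=\sqrt{\gamma_b}+o(M^{-1/2})$. Squaring yields

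$$
\mathbb E|\mathbf x_i^H\mathbf y_b|^2=\frac{\gamma_b+o(1/M)}{(1+r_it)^2}. \tag{21}
$$

### C. Normalization

Take expectations in the identity

$$
\mathbf x_b^H\mathbf y_b=\mathbf y_b^H\mathbf A\mathbf y_b=s\|\mathbf y_b\|^2+\sum_{i=1}^Br_i|\mathbf x_i^H\mathbf y_b|^2 .
$$

Using (20), (21), $\sum_ir_i=O(M)$ and $r_b\gamma_b=O(1/M)$, we find

$$
n\gamma_b=\frac t{1+r_bt}-\frac{r_bt^2}{(1+r_bt)^2}+o(1)=\frac t{(1+r_bt)^2}+o(1). \tag{22}
$$

In particular, $\gamma_b\asymp1/M$.

### D. The SINR

Restore the BS indices. By (1) and (20)–(22),

$$
\begin{aligned}
|\mathbb E\{\mathbf h_{ju}^H\mathbf w_u\}|^2&=a_{ju}t_jn_j\,(1+o(1)),\\
\mathbb E|\mathbf h_{lu}^H\mathbf w_v|^2&=\begin{cases}c_{lu}+a_{lu}t_ln_l\,(1+o(1)),&v\in\mathcal P_u,\\ e_{lu}\,(1+o(1)),&v\notin\mathcal P_u.\end{cases}
\end{aligned} \tag{23}
$$

By Lemma 2, the expression (10) equals $S/Z$, where

$$
S=\varrho_ua_{ju}t_jn_j,\qquad Z=\sum_{v\in\mathcal P_u\setminus\{u\}}\varrho_va_{lu}t_ln_l+\sum_{v\notin\mathcal P_u}\varrho_ve_{lu}+\sigma^2 .
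$$

Substituting (23) into (3) gives

$$
\eta_u^{\rm dl}=\frac{S(1+o(1))}{Z(1+o(1))+\sum_{v\in\mathcal P_u}\varrho_vc_{lu}+o(S)} .
$$

We have $e_{lu}\ge d_{lu}/(1+r_{li_u}t_l)^2$, so $W_u=O(Z)$. By (A4) and (6), it follows that $S=O(Z)$ and $\sum_{v\in\mathcal P_u}\varrho_vc_{lu}=O(Z/M)$. Thus $\eta_u^{\rm dl}=(1+o(1))S/Z$ with $S/Z$ bounded. ∎

## Appendix E: Proof of Theorem 3 and Counterexamples

### A. Proof of Theorem 3

We use the notation of Appendix C, in which (18) and (19) hold without any conditions. In a regular network, $t\ge M/(s+\sum_br_b)$ is bounded away from zero, and at least $K$ pilots have $r_b\asymp1$. By (4), there is a constant $C>0$ such that

$$
tn\ge\sigma^2t+CM/t\ge2\sigma\sqrt{CM}.
$$

So (5) is still summable, and $q_i/t\to1$ almost surely. Since $\psi(z)$ is increasing and $\psi(z)/z$ is nonincreasing, $\psi(q_i)/\psi(t)\to1$ as well. By (19),

$$
\frac{\psi(t)}{\bar\eta_u^{\rm ul}}=1-\frac{\epsilon}{1+(r_i-\kappa)t}.
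$$

If the pilot of $u$ is shared, then $r_i-\kappa\asymp1$ and $\epsilon=O(1/n)$, so the last fraction is $O(1/(tn))$. If it is not shared, then $c_u=O(1/B)$ and $\epsilon\le\tau_uc_u/\sigma^2+1/(tn)$. In both cases the fraction tends to zero. ∎

### B. Counterexample without (A2)

Take one cell with $B=K=M/2$ and distinct pilots, and let all powers, all gains and $\sigma^2$ equal one. Then $s<2$ and $\eta_u^{\rm ul}=\frac B{B+1}q_i$. The matrix $\mathbf A_i$ has the eigenvalue $s$ with multiplicity at least $M/2$. Given $\mathbf A_i$, the variable $sq_i$ thus has an independent summand with the gamma distribution of shape $M/2$ and unit scale, whose density is $O(M^{-1/2})$. Consequently $\Pr\{|\eta_u^{\rm ul}-\bar\eta|\le1\}\to0$ for every deterministic sequence $\bar\eta$.

### C. Counterexample without (A4)

Start from a regular network in which every used pilot is shared, and set $\varrho_u=1$ and all other downlink powers to zero. Then $c_{ju}\asymp1$ and $\bar\eta_u^{\rm dl}=S/\sigma^2\asymp M$. The estimates (23) do not use (A4), and the variance of $\mathbf h_{ju}^H\mathbf w_u$ is at least $c_{ju}$ by (1). Hence $\eta_u^{\rm dl}\le(1+o(1))S/(\sigma^2+c_{ju})$, and $\bar\eta_u^{\rm dl}-\eta_u^{\rm dl}\to\infty$.
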